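\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Global hypoellipticity for the Fokker-Planck operator]{A Short Proof of Global Hypoellipticity for the Fokker-Planck Operator, with the Optimal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of W.-X. Li's global hypoelliptic estimates for the Fokker-Planck operator with a $C^2$ potential satisfying $|\partial_x^2V|\le C\jap{\partial_xV}^s$, $s<4/3$. One explicit weight is used twice, first as a multiplication operator and then as a Fourier multiplier. The argument also yields the optimal gain of $2/3$ of a derivative in $x$ for every $s<4/3$, which the earlier proofs give only for $s\le2/3$.
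\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the Fokker-Planck operator
\begin{equation}\label{FP}
 P=y\cdot\partial_x-\partial_xV(x)\cdot\partial_y-\triangle_y+\frac{|y|^2}{4}-\frac n2,
 \qquad (x,y)\in\R^{2n},
\end{equation}
with position $x$, velocity $y$ and potential $V$. Although $P$ has no diffusion in $x$, it controls a fractional derivative in $x$ and a power of the force $\partial_xV$, provided the Hessian of $V$ is not too large. Global estimates of this type underlie the work of H\'erau-Nier \cite{HerauNier} and Helffer-Nier \cite{HelfferNier} on the spectrum of $P$ and the return to equilibrium. Our purpose is to simplify the proof of the estimates of Li \cite[Theorem 1.1]{Li12}. We obtain them in the following stronger form, where $\norm\cdot$ is the norm of $L^2(\R^{2n})$ and $\jap\zeta=(1+|\zeta|^2)^{1/2}$.

\begin{theorem}\label{main}
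Let $V\in C^2(\R^n)$ be real-valued, and suppose that for some $C_0>0$ and $s<\frac43$,
\begin{equation}\label{hyp}
 \forall\,|\alpha|=2,\quad\forall\,x\in\R^n,\qquad
 |\partial_x^\alpha V(x)|\le C_0\jap{\partial_xV(x)}^{s}.
\end{equation}
Then, with $C$ depending only on $n$, $s$ and $C_0$, every $u\in C_0^\infty(\R^{2n})$ satisfies
\begin{equation}\label{A1}
 \norm{\jap{\partial_xV}^{2/3}u}+\norm{|y|^2u}\le C\big\{\norm{Pu}+\norm u\big\}
\end{equation}
and
\begin{equation}\label{A2}
 \norm{(1-\triangle_x)^{1/3}u}+\norm{(1-\triangle_y+|y|^2)u}\le C\big\{\norm{Pu}+\norm u\big\}.
\end{equation}
\end{theorem}

\begin{remark}
Under the same hypothesis, Li's theorem bounds $\norm{|\partial_xV|^{2/3}u}$, $\norm{(1-\triangle_y+|y|^2)^{1/2}u}$ and $\norm{(1-\triangle_x)^{\delta/2}u}$, where
\begin{equation}\label{delta}
 \delta=\tfrac23\ \text{ if } s\le\tfrac23,\qquad
 \delta=\tfrac43-s\ \text{ if }\tfrac23<s\le\tfrac{10}9,\qquad
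 \delta=\tfrac23-\tfrac s2\ \text{ if }\tfrac{10}9<s<\tfrac43.
\end{equation}
Since $\delta\le\frac23$ and $1-\triangle_y+|y|^2\ge1$, all three bounds are contained in Theorem \ref{main}. No potential admits an exponent $\delta>\frac23$. Indeed, for nonzero $\phi,\psi\in C_0^\infty(\R^n)$ and $u_\lambda=e^{i\lambda x_1}\phi(x)\psi(\lambda^{1/3}y)$, we have $\norm{Pu_\lambda}\le C\lambda^{2/3}\norm{u_\lambda}$ and $\norm{(1-\triangle_x)^{\delta/2}u_\lambda}\sim\lambda^\delta\norm{u_\lambda}$ as $\lambda\to+\infty$.
\end{remark}

The triangle inequality and Rellich's theorem give the next statement. Its second half is already in \cite{Li12}.

\begin{corollary}
Under \eqref{hyp}, the transport part of $P$ satisfies
\[
 \forall\,u\in C_0^\infty(\R^{2n}),\qquad
 \norm{(y\cdot\partial_x-\partial_xV\cdot\partial_y)u}\le C\big\{\norm{Pu}+\norm u\big\}.
\]
If in addition $|\partial_xV(x)|\to+\infty$ as $|x|\to+\infty$, then the domain of the closure of $P$, with the graph norm, embeds compactly in $L^2(\R^{2n})$.
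\end{corollary}

We recall how such estimates have been obtained. H\'erau-Nier \cite{HerauNier} and Helffer-Nier \cite{HelfferNier} used Kohn's method to reach the exponent $\frac14$ for smooth potentials with bounds on all derivatives. Helffer-Nier also obtained the weight $|\partial_xV|^{2/3}$ for $s<\frac23$ by nilpotent techniques. Without a potential, the exponent $\frac23$ has a commutator proof due to Bouchut \cite{Bouchut}, recently adapted to Riemannian manifolds by Villani \cite{Villani26}, and a multiplier proof due to H\'erau and Pravda-Starov \cite{HPS}. For classes of polynomial potentials see \cite{BNV,BenSaid}, and for a parametrix when all derivatives of order at least two are bounded see \cite{ABL}. Li \cite{Li18} later allowed a one-sided bound on the Hessian, with smaller powers in the weights.

The closest works are \cite{Li12} and its extension to magnetic fields by Li-Zeng \cite{LiZeng}. The latter shortens the proof of the weighted estimate, but has the same localization and the same exponents \eqref{delta}. Both papers cover $\R^n_x$ by the balls of a slowly varying metric, freeze $\partial_xV$ on each ball, apply an estimate for constant force, and reassemble the fractional norms through commutators with the partition of unity. Freezing produces errors of size $\jap{\partial_xV}^{s/2}(|\partial_yu|+|yu|)$. These are too large when $s>\frac23$, which leads to the three cases in \eqref{delta}.

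Our proof rests instead on one pointwise inequality, \eqref{key} below, for the function
\begin{equation}\label{w}
 w(\zeta,z)=|z|^2+2\jap\zeta^{-2/3}\zeta\cdot z+2\jap\zeta^{2/3},\qquad \zeta,z\in\R^n.
\end{equation}
Pairing $Pu$ with $w(\frac12\partial_xV,\frac12y)u$ gives \eqref{A1} in one step. The multiplier $w(D_x,D_y)$ gives the gain of $\frac23$ for any Lipschitz force. There is no need to freeze the force, because the force term is skew-symmetric and so enters only through a commutator. A dyadic decomposition according to the size of $\partial_xV$ then gives \eqref{A2}, with no metric and no distinction of cases.

The cross term in \eqref{w} is modelled on the multipliers of \cite[Section 3 and Appendix]{Li12}; in \cite{Li18} the multiplier method is credited to N. Lerner. Adding a cross term to a positive function is the usual device of hypocoercivity \cite{Herau,Villani09} and of Lyapunov functions for Langevin dynamics \cite{HM}. The commutator bound of Lemma \ref{com} and the difference formula \eqref{gag} are classical, and we include their proofs. None of the works cited is used in the argument.

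Section \ref{sec2} contains the notation and two lemmas. We prove \eqref{A1} in Section \ref{sec3} and \eqref{A2} in Section \ref{sec4}.

\section{Notation and two elementary lemmas}\label{sec2}

\subsection{Notation}
We write $(\cdot,\cdot)$ for the inner product of $L^2(\R^{2n})$, $D=-i\partial$, and $(\xi,\eta)$ for the Fourier variables of $(x,y)$. The Fourier transform is normalized to be unitary. Put
\[
 F=\partial_xV,\qquad f=\jap F .
\]
Since $f\ge1$, increasing $s$ weakens \eqref{hyp}. We therefore assume $1\le s<\frac43$. Both $F$ and $f$ are $C^1$, and
\begin{equation}\label{dF}
 |\partial_xF|+|\partial_xf|\le Cf^s .
\end{equation}

Fix a smooth nonincreasing function $\theta$ on $[0,+\infty[$, equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty[$. Set $\theta_0=\theta$ and $\theta_j(t)=\theta(2^{-j}t)-\theta(2^{1-j}t)$ for $j\ge1$. Then $0\le\theta_j\le1$, $\sum_j\theta_j=1$ and $|\theta_j'|\le C2^{-j}$. For $j\ge1$ the support of $\theta_j$ lies in $[2^{j-1},2^{j+1}]$, and at each point at most two of the $\theta_j$ are nonzero.

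\subsection{The weight}
Let $r=\jap\zeta^{1/3}$ and $b=b(\zeta)=r^{-2}\zeta$, so that $w=|z|^2+2b\cdot z+2r^2$.

\begin{lemma}\label{weight}
For all $\zeta,z\in\R^n$,
\begin{equation}\label{size}
 \tfrac13|z|^2+\tfrac12r^2\le w\le2|z|^2+3r^2,\qquad |\partial_\zeta w|\le Cr^{-2}w^{1/2},
\end{equation}
and
\begin{equation}\label{key}
 |z|^2w+\tfrac12\,\zeta\cdot\partial_zw\ \ge\ \tfrac1{36}w^2-\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
As $|b|\le r$, the quantity $2|b\cdot z|$ is bounded both by $\frac23|z|^2+\frac32r^2$ and by $|z|^2+r^2$. This gives the two bounds on $w$. Differentiating \eqref{w} gives $|\partial_\zeta w|\le Cr^{-2}(|z|+r)$, which completes \eqref{size}. Next, $r^2|b|^2=r^4-r^{-2}\ge r^4-1$, so
\[
 \tfrac12\,\zeta\cdot\partial_zw=r^2\,b\cdot(z+b)\ge\tfrac12r^2\big(|b|^2-|z|^2\big)
 \ge\tfrac12r^4-\tfrac12r^2|z|^2-\tfrac12 .
\]
Add to this $|z|^2w\ge\frac13|z|^4+\frac12r^2|z|^2$. The left side of \eqref{key} is thus at least $\frac13|z|^4+\frac12r^4-\frac12$, while $w^2\le8|z|^4+18r^4$.
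\end{proof}

\subsection{A commutator bound}

\begin{lemma}\label{com}
Let $m\in C^\infty(\R^n)$ satisfy $|\partial^\alpha m(\xi)|\le C_\alpha\jap\xi^{2/3-|\alpha|}$ for all $\alpha$. There is a constant $C$, depending only on $m$ and $n$, such that for every bounded $1$-Lipschitz function $g$ and every $\phi\in H^1(\R^n)$,
\[
 \norm{[m(D),g]\phi}_{L^2(\R^n)}\le C\norm\phi_{L^2(\R^n)}.
\]
\end{lemma}

\begin{proof}
Let $m_j(\xi)=\theta_j(|\xi|)m(\xi)$. The functions $2^{-2j/3}m_j(2^j\xi)$ are supported in $|\xi|\le2$, and each of their derivatives is bounded uniformly in $j$. Hence $m_j(D)$ is convolution with $k_j(h)=2^{2j/3}2^{jn}\kappa_j(2^jh)$, where the $\kappa_j$ form a bounded set in the Schwartz space. Since
\[
 [m_j(D),g]\phi(x)=\int k_j(h)\big(g(x-h)-g(x)\big)\phi(x-h)\,dh,
\]
Young's inequality bounds the norm of $[m_j(D),g]$ by $\int|h|\,|k_j(h)|\,dh\le C2^{-j/3}$. As $\phi$ and $g\phi$ belong to $H^1$, we may sum over $j$.
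\end{proof}

\section{Proof of Theorem \ref{main}: the first part}\label{sec3}

Define the $C^1$ function
\[
 W(x,y)=w\big(\tfrac12F(x),\tfrac12y\big).
\]
By \eqref{size}, $W\ge\frac12$ and $W$ is comparable to $f^{2/3}+|y|^2$. So \eqref{A1} is equivalent to the following estimate.

\begin{proposition}\label{first}
Under \eqref{hyp}, $\norm{Wu}\le C\{\norm{Pu}+\norm u\}$ for all $u\in C_0^\infty(\R^{2n})$.
\end{proposition}

\begin{proof}
The vector field $y\cdot\partial_x-F\cdot\partial_y$ is divergence free, and $\triangle_yW=n/2$. Integration by parts therefore gives
\[
 \re(Pu,Wu)=\int W|\partial_yu|^2\,dx\,dy+\int\Phi\,|u|^2\,dx\,dy,
\]
where
\[
 \Phi=\Big(\frac{|y|^2}4W+\frac12F\cdot\partial_yW\Big)-\frac12\,y\cdot\partial_xW-\frac n2W-\frac n4 .
\]
The expression in parentheses is the left side of \eqref{key} at $\zeta=F/2$, $z=y/2$. At this point $f\le2r^3$ and $|y|+r\le CW^{1/2}$, so \eqref{dF} and \eqref{size} yield
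\[
 |y\cdot\partial_xW|\le C|y|\,r^{3s-2}\,W^{1/2}\le CW^{3s/2}.
\]
Since $3s/2<2$, it follows that $\Phi\ge\frac1{40}W^2-C$. Consequently
\[
 \tfrac1{40}\norm{Wu}^2\le\norm{Pu}\,\norm{Wu}+C\norm u^2,
\]
and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main}: the second part}\label{sec4}

\subsection{The case of a Lipschitz force}
For $G:\R^n\to\R^n$ let
\[
 K_G=y\cdot\partial_x-G(x)\cdot\partial_y-\triangle_y .
\]

\begin{proposition}\label{lip}
Let $G$ be bounded and $M$-Lipschitz, with $M>0$. Let $v\in C^1(\R^{2n})$ have compact support, with $\triangle_yv$ continuous. Then
\begin{equation}\label{lipest}
 \norm{|D_x|^{2/3}v}^2+\norm{\triangle_yv}^2\le C\big\{\norm{K_Gv}^2+M\norm v^2\big\},
\end{equation}
where $C$ depends only on $n$.
\end{proposition}

\begin{proof}
By mollification we may take $v\in C_0^\infty(\R^{2n})$. We may also take $M=1$. Indeed, let $\lambda=M^{3/4}$. In the variables $(\lambda x,\lambda^{1/3}y)$ the operators $|D_x|^{2/3}$, $\triangle_y$ and $K_G$ become $M^{1/2}$ times $|D_x|^{2/3}$, $\triangle_y$ and $K_{\tilde G}$, where $\tilde G=\lambda^{-1/3}G(\cdot/\lambda)$ is $1$-Lipschitz.

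We pair $K_Gv$ with $Tv$, where $T$ is the symmetric operator
\[
 T=w(D_x,D_y)=-\triangle_y+2\,b(D_x)\cdot D_y+2\jap{D_x}^{2/3}.
\]
The Fourier transform turns $y\cdot\partial_x-\triangle_y$ into $-\xi\cdot\partial_\eta+|\eta|^2$. Integrating by parts in $\eta$ and using \eqref{key} with $\zeta=\xi$, $z=\eta$, we get
\begin{equation}\label{free}
 \re\big((y\cdot\partial_x-\triangle_y)v,Tv\big)
 =\int\Big(|\eta|^2w+\frac12\,\xi\cdot\partial_\eta w\Big)|\hat v|^2\,d\xi\,d\eta
 \ge\frac1{36}\norm{Tv}^2-\frac12\norm v^2 .
\end{equation}
The operator $G\cdot\partial_y$ is skew-symmetric and commutes with $y$-derivatives. Hence
\begin{align*}
 \re(G\cdot\partial_yv,Tv)&=\tfrac12\big([T,G\cdot\partial_y]v,v\big)\\
 &=\sum_{k,l=1}^n\big([b_l(D_x),G_k]\partial_{y_k}v,D_{y_l}v\big)
 +\sum_{k=1}^n\big([\jap{D_x}^{2/3},G_k]\partial_{y_k}v,v\big).
\end{align*}
Lemma \ref{com} applies to the symbols $b_l(\xi)$ and $\jap\xi^{2/3}$. Since $\norm{\partial_yv}^2=\re(K_Gv,v)$, we obtain
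\[
 |\re(G\cdot\partial_yv,Tv)|\le C\big\{\norm{\partial_yv}^2+\norm v^2\big\}
 \le C\big\{\norm{K_Gv}^2+\norm v^2\big\}.
\]
Together with \eqref{free}, this gives
\[
 \tfrac1{36}\norm{Tv}^2\le\norm{K_Gv}\,\norm{Tv}+C\big\{\norm{K_Gv}^2+\norm v^2\big\}.
\]
Thus $\norm{Tv}^2\le C\{\norm{K_Gv}^2+\norm v^2\}$, and \eqref{lipest} follows from $|\xi|^{2/3}+|\eta|^2\le3w(\xi,\eta)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Let $u\in C_0^\infty(\R^{2n})$. For $j\ge0$ put
\[
 u_j=\theta_j(f)\,u,\qquad G_j=\theta(2^{-j-1}f)\,F,\qquad
 A_j=\big\{(x,y):\ 2^{j-1}\le f(x)\le2^{j+1}\big\}.
\]
Then $u=\sum_ju_j$ is a finite sum, $u_j$ is supported in $A_j$, and $G_j=F$ on $A_j$. The field $G_j$ is $C^1$ and vanishes where $f\ge2^{j+2}$. It is therefore bounded, and by \eqref{dF} it is $M_j$-Lipschitz with $M_j=C2^{4j/3}$. Moreover
\[
 K_{G_j}u_j=\theta_j(f)\Big(Pu-\frac{|y|^2}4u+\frac n2u\Big)+\theta_j'(f)\,(y\cdot\partial_xf)\,u .
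\]
On $A_j$ we have $|\theta_j'(f)\,y\cdot\partial_xf|\le Cf^{1/3}|y|\le CW$ and $M_j^{1/2}\le Cf^{2/3}\le CW$. Proposition \ref{lip}, applied to $u_j$ and $G_j$, thus gives
\[
 \norm{|D_x|^{2/3}u_j}^2+\norm{\triangle_yu_j}^2\le C\int_{A_j}\big(|Pu|^2+|Wu|^2\big)\,dx\,dy,
\]
with $C$ independent of $j$. Each point lies in at most three of the sets $A_j$. Summing and using Proposition \ref{first}, we find
\begin{equation}\label{sum}
 \sum_j\Big(\norm{|D_x|^{2/3}u_j}^2+\norm{\triangle_yu_j}^2\Big)\le C\big\{\norm{Pu}^2+\norm u^2\big\}.
\end{equation}

It remains to put the pieces together. By homogeneity and rotation invariance,
$\int|e^{ih\cdot\xi}-1|^2|h|^{-n-4/3}\,dh=c_n|\xi|^{4/3}$ with $0<c_n<\infty$. Plancherel's theorem then gives, for $v\in H^1(\R^{2n})$,
\begin{equation}\label{gag}
 c_n\norm{|D_x|^{2/3}v}^2=\iiint\frac{|v(x+h,y)-v(x,y)|^2}{|h|^{n+4/3}}\,dh\,dx\,dy .
\end{equation}
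For fixed $(x,y,h)$, at most four of the differences $u_j(x+h,y)-u_j(x,y)$ are nonzero. Likewise at most two of the functions $\triangle_yu_j=\theta_j(f)\triangle_yu$ are nonzero at any point. By the Cauchy-Schwarz inequality and \eqref{gag},
\[
 \norm{|D_x|^{2/3}u}^2+\norm{\triangle_yu}^2\le4\sum_j\Big(\norm{|D_x|^{2/3}u_j}^2+\norm{\triangle_yu_j}^2\Big).
\]
Combining this with \eqref{sum}, the inequality $\jap\xi^{2/3}\le1+|\xi|^{2/3}$, and the bound on $\norm{|y|^2u}$ in \eqref{A1}, we obtain \eqref{A2}. Theorem \ref{main} is proved. \qed

\end{document}
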